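\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\ds}{\,\mathrm d\sigma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Reverse Time Migration Image of an Extended Obstacle:\\ Exact Formula and High Frequency Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

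\begin{abstract}
We give an exact formula for the acoustic reverse time migration (RTM) functional of Chen, Chen and Huang, for penetrable and non-penetrable obstacles. It lowers the remainder in their resolution theorem from $O(R^{-1})$ to the optimal $O(R^{-2})$, where $R$ is the radius of the array, and shows that the functional is nonnegative when sources and receivers lie on one circle. We then find the high frequency limit of the image for smooth obstacles, without linearization or convexity and for any array radius. Except at points where rays refocus, it is a weighted visual angle of the obstacle plus an explicit boundary layer. The limit holds at a single frequency for non-penetrable obstacles, and after frequency averaging also for homogeneous penetrable ones.
\end{abstract}

\section{Introduction}

In this paper we study the image that reverse time migration forms of an extended obstacle, and we determine in what sense it is concentrated on the boundary.

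Let $D\subset\R^2$ be a bounded Lipschitz open set with connected exterior, boundary $\Ga_D$ and outer normal $\nu$. Away from the sources, the total field of a penetrable obstacle satisfies
\begin{equation}
\Delta u+k^2n(x)u=0,
\end{equation}
where $n\in L^\infty(\R^2)$ is positive and equals $1$ outside $D$. For a non-penetrable obstacle we put $n=1$, pose the equation outside $D$, and require
\begin{equation}
u=0\quad\text{or}\quad \pa_\nu u+ik\eta u=0\qquad\text{on }\Ga_D,
\end{equation}
with $\eta\ge0$ bounded. Scattered fields satisfy the Sommerfeld radiation condition.

Chen, Chen and Huang \cite{CCH} introduced an RTM functional $\hat I$ for sources and receivers on circles of radii $R_s$ and $R_r$. Their Theorems 3.1--3.3 state that
\begin{equation}\label{old}
\hat I(z)=I_\infty(z)+O(R_s^{-1}+R_r^{-1}),
\end{equation}
where $I_\infty(z)$ is the energy that the obstacle removes from the incident wave $\frac14J_0(k|x-z|)$. They argued informally that the image should therefore have contrast at $\Ga_D$ and decay outside. Later versions of \eqref{old} keep a first order remainder \cite{CHp,LWY}. Liu \cite{Liu} compared $I_\infty$ with other direct sampling indicators, and proved decay at infinity and a positive lower bound inside $D$; see also \cite{HK}. The behaviour near the boundary has been studied under the Kirchhoff approximation \cite{CHh} and for linearized scattering \cite{AGKLS,OSH}. The recent resolution law of \cite{ZZ} concerns a different, regularized indicator. We know of no earlier result giving the values of $\hat I$ near $\Ga_D$ for the full scattering problem.

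Our first purpose is to replace \eqref{old} by an identity and to find the true order of the remainder (Theorem \ref{exact}). The second is to evaluate the image (Theorems \ref{single} and \ref{multi}). In the simplest case, when $D$ is convex, has real analytic boundary and is not a disc, we obtain
\begin{equation}\label{law}
I_\infty(z)=\frac{\alpha(z)}{8\pi}\pm\frac1{16}J_0\big(2k\dist(z,\Ga_D)\big)+o(1)\qquad(k\to\infty)
\end{equation}
uniformly on bounded sets. Here $\alpha(z)$ is the angle under which $D$ is seen from $z$, with $\alpha=\pi$ on $\bar D$. The sign is $+$ for a sound soft obstacle and $-$ for a sound hard one. Thus a sound soft boundary is a bright line and a sound hard boundary is a dark one. The unrestricted statement that a sound soft image peaks on the boundary is false: the centre of a disc can be brighter.

The description of the scattering operator by rays and sojourn times is classical \cite{Gui,Maj}; see also \cite{GI}. Our beam construction belongs to that tradition, but it has to be uniform as the focus of the incident wave crosses the boundary. The idea that trapping is harmless for most frequencies is taken from Lafontaine, Spence and Wunsch \cite{LSW}; we prove the version we need.

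Section 2 recalls the imaging functional. Section 3 contains the resolution analysis at fixed frequency and section 4 the high frequency limit. Section 5 gives examples and states what remains open.

\section{The reverse time migration method}

Let $\Om\supset\bar D$ be the sampling domain. We assume that $\bar\Om\subset B_\rho=\{|x|<\rho\}$ and $\rho<\min(R_s,R_r)$. Write $H_l=H_l^{(1)}$ and $G(x,y)=\frac i4H_0(k|x-y|)$, and let $u^s(\cdot,x_s)$ be the scattered field for the incident wave $G(\cdot,x_s)$. The functional of \cite{CCH} is
\begin{equation}\label{rtm}
\hat I(z)=\hat I(z;k)=-k^2\Im\int_{|x_r|=R_r}\int_{|x_s|=R_s}G(z,x_s)G(z,x_r)\overline{u^s(x_r,x_s)}\,ds(x_s)\,ds(x_r).
\end{equation}
Given $0\le\varpi\in C_c^\infty(0,\infty)$ with $\int\varpi=1$, the multi-frequency image is
\[
\bar I_K(z)=\int_0^\infty\varpi(\omega)\,\hat I(z;K\omega)\,d\omega .
\]

An \emph{incident field} is a solution $v$ of $\Delta v+k^2v=0$ near $\bar B_\rho$. We write $v^s$ for its scattered field and $u=v+v^s$ for the total field. The far field pattern of a radiating function is defined by $w(x)\sim|x|^{-1/2}e^{ik|x|}w_\infty(\hat x)$. Put
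\[
Q(v,v')=k\int_{S^1}v^s_\infty\overline{v'^s_\infty}\,d\hat x+k\int_{\Ga_D}\eta\,u\,\overline{u'}\,ds,\qquad Q(v)=Q(v,v).
\]
Here and below, integrals containing $\eta$ are present only for the impedance condition. The main term in \eqref{old} is
\[
I_\infty(z)=Q(V_\infty),\qquad V_\infty=\Im G(\cdot,z)=\tfrac14J_0(k|\cdot-z|).
\]

Let $\sigma$ be arc length on $S^1$ divided by $2\pi$, and let $\|\cdot\|$ be the norm of $L^2(\sigma)$. Set
\[
v_g(x)=\int e^{ikx\cdot d}g(d)\ds(d),\qquad [g,h]=\int g(d)h(-d)\ds(d),\qquad\phi_z(d)=e^{-ikz\cdot d},
\]
so that $V_\infty=\frac14v_{\phi_z}$. For smooth $g$ and $r\to\infty$,
\begin{equation}\label{far}
v_g(r\hat x)=(2\pi kr)^{-1/2}\big(e^{i(kr-\pi/4)}g(\hat x)+e^{-i(kr-\pi/4)}g(-\hat x)\big)+O(r^{-3/2}).
\end{equation}
We call the two densities in such an expansion the outgoing and the incoming amplitude. The scattering operator $S$ maps $g$ to the outgoing amplitude of the total field $u_g=v_g+v_g^s$. In particular $k\int_{S^1}|(v_g^s)_\infty|^2d\hat x=\|(I-S)g\|^2$.

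\section{The resolution analysis}

The starting point is that on a circle the Helmholtz--Kirchhoff kernel is exactly real. Let $m_l(x)=\frac{\pi x}2|H_l(x)|^2$. We recall from \cite[\S\S13.74--13.75]{Wat} that
\begin{equation}\label{m}
1-\frac1{8x^2}\le m_0(x)\le1,\qquad m_l(x)\ge1\ \ (l\ne0),\qquad m_l(x)\le\Big(1-\frac{l^2}{x^2}\Big)^{-1/2}\ \ (|l|<x).
\end{equation}

\begin{lem}\label{kernel}
Let $R>\rho$, and let $x,z\in\bar B_\rho$ have polar angles $\theta_x,\theta_z$. Then
\begin{equation}\label{V}
V_R(x):=k\int_{|y|=R}G(x,y)\overline{G(z,y)}\,ds(y)=\frac14\sum_{l\in\mathbb Z}m_l(kR)J_l(k|x|)J_l(k|z|)e^{il(\theta_x-\theta_z)},
\end{equation}
and $V_R$ is real. If $\rho<\rho_1<R$ and $|l|\ge k\rho_1$, then
\begin{equation}\label{tail}
m_l(kR)\,|J_l(k|x|)J_l(k|z|)|\le\frac R{R-\rho_1}\Big(\frac\rho{\rho_1}\Big)^{2\sqrt{l^2-k^2\rho_1^2}}.
\end{equation}
\end{lem}

\begin{proof}
For $|x|<|y|$ we have $G(x,y)=\frac i4\sum_lH_l(k|y|)J_l(k|x|)e^{il(\theta_x-\theta_y)}$. Parseval's identity gives \eqref{V}, in which the terms $\pm l$ are conjugate. The same expansion shows that $H_l(kR)J_l(k\rho_1)$ is a Fourier coefficient of $H_0(k|x-y|)$ for $|x|=\rho_1$, $|y|=R$. Since $m_0\le1$, its squared modulus is at most $2/(\pi k(R-\rho_1))$.

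The function $f(t)=tJ_l'(t)/J_l(t)$ satisfies $tf'=l^2-t^2-f^2$ and $f(0)=|l|$, and $\sqrt{l^2-t^2}$ is a subsolution. Hence $f\ge\sqrt{l^2-t^2}$ on $(0,|l|]$. Integration gives $|J_l(kr)|\le(\rho/\rho_1)^{\sqrt{l^2-k^2\rho_1^2}}|J_l(k\rho_1)|$ for $r\le\rho$, and \eqref{tail} follows.
\end{proof}

The function $V_\infty$ is given by the series \eqref{V} with $m_l$ replaced by $1$. The next lemma collects the classical reciprocity and energy relations \cite{CK}. Put
\[
\cW(f,f')=\int_{|x|=\rho}(f\pa_rf'-f'\pa_rf)\,ds,\qquad\cB(v,v')=\cW(v^s,v').
\]

\begin{lem}\label{energy}
The form $\cB$ is symmetric, and $\Im\cB(v,v')=\Re Q(v,v')$ for real $v,v'$. Moreover,
\[
\cB(v_g,v_h)=2i[(I-S)g,h],\quad[Sg,h]=[Sh,g],\quad\|Sg\|\le\|g\|,\quad Q(v_g)\le4\|g\|^2.
\]
\end{lem}

\begin{proof}
By Green's identity, $\cW$ vanishes on a pair of total fields, of incident fields, or of scattered fields. Expanding $\cW(u,u')=0$ gives the symmetry. The flux $\Im\int_{|x|=\rho}\bar f\pa_rf\,ds$ equals $-k\int\eta|u|^2$, $0$ and $k\int|v^s_\infty|^2$ for $f=u$, $v$ and $v^s$ respectively. Hence $\Im\cB(v,\bar v)=Q(v)$, and we polarize.

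Moving the circle to infinity and using \eqref{far} gives the formula for $\cB(v_g,v_h)$, and with it the symmetry of $S$. Finally,
\[
\|(I-S)g\|^2\le Q(v_g)=2\Re\int(g-Sg)\bar g\ds,
\]
which implies the last two claims.
\end{proof}

For compactly supported $F\in L^2$, let $w=\cG_kF$ be the radiating solution of $-(\Delta+k^2n)w=F$, with the homogeneous boundary condition if $D$ is non-penetrable. Green's identity gives
\begin{equation}\label{q}
q_k(F):=\Im\int w\bar F\,dx=k\int_{S^1}|w_\infty|^2d\hat x+k\int_{\Ga_D}\eta|w|^2ds .
\end{equation}
Let $\Theta(k)$ be the supremum of $q_k(1_Mf)$ over $f$ in the unit ball of $H^2_0(B_\rho)$. Here $M$ is the exterior of $D$ or, in the penetrable case, also $D$ itself. It is finite because the scattering problem is well posed.

\begin{lem}\label{theta}
There is $C=C(D,\rho)$ such that $Q(v)\le C(1+k)^6\,\Theta(k)\sup_{B_\rho}|v|^2$ for every incident field. If $n_0=\inf n>0$, then $\int_0^\infty k\,\Theta(k)\,dk<\infty$.
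\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(B_\rho)$ equal to $1$ near $\bar D$. Then
\begin{equation}\label{rep}
u=(1-\chi)v-\cG_k([\Delta,\chi]v),
\end{equation}
so $Q(v)=q_k([\Delta,\chi]v)$. Interior elliptic estimates give the first claim.

For $\Im k>0$, let $w=\cG_kF$ be the $H^1$ solution and put $f(k)=k\int w\bar F$. Multiplying the equation by $\bar k\bar w$ gives
\[
\Im f(k)=\Im k\Big(\int|\nabla w|^2+|k|^2\int n|w|^2\Big)+|k|^2\int_{\Ga_D}\eta|w|^2 .
\]
Thus $f$ is holomorphic, $\Im f\ge0$, and
\begin{equation}\label{res}
\|\cG_k\|_{L^2\to L^2}\le(n_0|k|\Im k)^{-1}.
\end{equation}
By the limiting absorption principle, $\Im f$ has the boundary values $kq_k(F)$ on $k>0$. A nonnegative harmonic function dominates the Poisson integral of its boundary values, so
\[
\frac1\pi\int_0^\infty\frac{y^2}{k^2+y^2}\,kq_k(F)\,dk\le y\Im f(iy)\le\frac{\|F\|_{L^2}^2}{n_0}.
\]
Letting $y\to\infty$ gives $\int_0^\infty kq_k(F)\,dk\le\pi\|F\|_{L^2}^2/n_0$. Let $e_j$, $j\in\mathbb Z^2$, be the Fourier basis of $(-\rho,\rho)^2$. Since $q_k^{1/2}$ is a seminorm, the Cauchy--Schwarz inequality gives
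\[
\Theta(k)\le C\sum_M\sum_j(1+|j|)^{-4}q_k(1_Me_j).
\]
We integrate term by term.
\end{proof}

We can now prove the resolution theorem. It covers all the obstacles of \cite{CCH}.

\begin{thm}\label{exact}
For all $k>0$, $R_s,R_r>\rho$ and $z\in\bar\Om$,
\begin{equation}\label{id}
\hat I(z)=\Re Q(V_{R_s},V_{R_r}).
\end{equation}
In particular $\hat I\ge0$ if $R_s=R_r$. Moreover $0\le I_\infty\le\frac14$, and for $R_s,R_r\ge4\rho$,
\[
|\hat I(z)-I_\infty(z)|\le\tfrac14(\varepsilon_{R_s}+\varepsilon_{R_r}+\varepsilon_{R_s}\varepsilon_{R_r}),\qquad\hat I(z)\ge-\tfrac1{16}(\varepsilon_{R_s}+\varepsilon_{R_r})^2,
\]
where
\[
\varepsilon_R=\frac{|z|^2+k^{-2}}{R^2}+C(D,\rho)\,(1+k)^3\,\Theta(k)^{1/2}e^{-kR/7}.
\]
\end{thm}

\begin{proof}
By linearity, $\psi=k\int_{|x_s|=R_s}\overline{G(z,x_s)}\,u^s(\cdot,x_s)\,ds(x_s)$ is the scattered field of $V_{R_s}$. Conjugating the integrand in \eqref{rtm}, and using Green's representation $\psi(x_r)=\cW(\psi,G(x_r,\cdot))$, we get
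\[
\hat I(z)=k\Im\int_{|x_r|=R_r}\overline{G(z,x_r)}\,\psi(x_r)\,ds(x_r)=\Im\cW(\psi,V_{R_r})=\Im\cB(V_{R_s},V_{R_r}).
\]
Both kernels are real, so Lemma \ref{energy} gives \eqref{id}. It also gives $Q(V_\infty)\le\frac14$.

Let $R\ge4\rho$ and split the series for $V_R-V_\infty$ at $|l|=kR/2$. By \eqref{m}, $|m_l(kR)-1|\le\max(l^2,\frac18)(kR)^{-2}$ in the lower part. Parseval's identity for $\pa_\theta^2e^{iy\sin\theta}$ gives $\sum l^4J_l(y)^2=\frac12y^2+\frac38y^4$. The lower part is therefore $\frac14v_g$ with
\[
\|g\|^2=\sum_{|l|\le kR/2}(m_l(kR)-1)^2J_l(k|z|)^2\le(kR)^{-4}(1+k^2|z|^2)^2.
\]
By \eqref{tail} with $\rho_1=R/3$, the upper part is at most $\frac38\sum_{|l|>kR/2}(3/4)^{|l|}\le3e^{-kR/7}$ on $B_\rho$. Lemmas \ref{energy} and \ref{theta} now give $Q(V_R-V_\infty)^{1/2}\le\varepsilon_R/2$. The first estimate follows from the Cauchy--Schwarz inequality, and the second from $\Re Q(v,v')\ge-\frac14Q(v-v')$.
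\end{proof}

The order $R^{-2}$ is optimal. At $z=0$ we have $V_R=m_0(kR)V_\infty$, and $m_0(x)=1-\frac1{8x^2}+O(x^{-4})$. Therefore
\[
\hat I(0)-I_\infty(0)=-\frac{I_\infty(0)}{8k^2}(R_s^{-2}+R_r^{-2})+O(R_s^{-4}+R_r^{-4}),
\]
and $I_\infty(0)\neq0$ for a centred sound soft disc of radius $r_0$ with $J_0(kr_0)\ne0$. Note also that the obstacle enters the error bound only through an exponentially small term.

\section{The high frequency limit}

From now on $\Ga_D$ and $\eta$ are smooth. In the penetrable case $n$ is a constant different from $1$ in $D$. The radii $R_s,R_r>\rho$ are fixed. We allow $R_s=R_r=\infty$, meaning that $\hat I=I_\infty$. A quantity is \emph{negligible} if it is $O(k^{-\infty})$; for functions of $x$ this includes all derivatives. We use the stationary and non-stationary phase theorems with parameters \cite[\S7.7]{Hor}.

With $d^\perp$ the rotation of $d$ by $\pi/2$, define the even weights
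\[
W_s(d)=\big(1-(z\cdot d^\perp)^2/R_s^2\big)^{-1/2},\qquad W_r(d)=\big(1-(z\cdot d^\perp)^2/R_r^2\big)^{-1/2}.
\]

\begin{lem}\label{reduce}
Uniformly in $z\in\bar\Om$, as $k\to\infty$,
\[
8\hat I(z)=\Re[(I-S)W_s\phi_z,W_r\phi_z]+o(1)+O(k^{-\infty})\,\Theta(k).
\]
\end{lem}

\begin{proof}
For infinite radii this is Lemma \ref{energy}. Otherwise let $R$ be $R_s$ or $R_r$, fix $\rho<\rho_1<\rho_2<R$, and split \eqref{V} at $|l|=k\rho_2$. The upper part is exponentially small by \eqref{tail}, and Lemma \ref{theta} bounds its contribution to \eqref{id}. The lower part is a real field $\frac14v_g$. Its density $g$ is obtained from $\phi_z$ by multiplying the $l$th Fourier coefficient by $m_l(kR)1_{|l|\le k\rho_2}$.

Let $W(t)=(1-t^2/R^2)^{-1/2}$. The Liouville--Green approximation for Bessel's equation \cite[Ch.~6]{Olv} gives $m_l(kR)=W(l/k)+o(1)$ uniformly for $|l|\le k\rho_2$. For any polynomial $\Pi$ we have
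\[
\Pi(-ik^{-1}\pa_\theta)\phi_z=\Pi(-z\cdot d^\perp)\phi_z+O(k^{-1}),
\]
and by \eqref{tail} the modes $|l|>k\rho_2$ of the left side are negligible. Approximating $W$ uniformly on $[-\rho_2,\rho_2]$ by polynomials, we get $\|g-W(z\cdot d^\perp)\phi_z\|\to0$. Now apply \eqref{id} and Lemma \ref{energy}.
\end{proof}

We next describe the rays. Fix $z\in\bar\Om$ and $d\in S^1$, and send a ray from infinity along the line $z+\R d$ in the direction $d$. At a contact with $\Ga_D$ it is reflected. If $D$ is penetrable, it is also refracted unless the reflection is total; the index $\mu$ is $1$ outside $D$ and $\sqrt n$ inside. A contact is \emph{simple} if it is transversal and not at the critical angle. Following simple contacts produces a tree of straight legs, which is a single broken ray if $D$ is non-penetrable.

The \emph{time} $\tau(x)$ is optical length along the tree, normalized by $\tau(x)=(x-z)\cdot d$ on the first leg. An \emph{exit} is a leg that starts at a contact $p$ and goes to infinity, in a direction $e$, without further contact. It \emph{returns} if its line contains $z$. Its \emph{delay} is
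\[
T=\tau(p)+(z-p)\cdot e .
\]
We distinguish four sets of directions.
\begin{itemize}
\item $d\in\cF(z)$ if the line misses $\bar D$.
\item $d\in\cM(z)$ if the first contact is simple, takes place at $z$, and its reflected leg is an exit. We call this leg the \emph{mirror exit}. The set is empty unless $z\in\Ga_D$.
\item For non-penetrable $D$, $d\notin X(z)$ if the contacts are simple and finite in number, and no exit other than the mirror exit returns. The set $X(z)$ is closed.
\item $d\notin X_0(z)$ if, for some $L>2\rho$, the contacts with $\tau\le L$ are simple and finite in number, and no exit from them other than the mirror exit returns with $T=0$.
\end{itemize}
For a ray meeting $\Ga_D$ from outside, put $c=|d\cdot\nu|$ and $d^*=d-2(d\cdot\nu)\nu$. The reflection coefficient is
\[
\cR=-1\ \ \text{(sound soft)},\qquad\cR=\frac{c-\eta}{c+\eta}\ \ \text{(impedance)},\qquad\cR=\frac{c-\sqrt{n-1+c^2}}{c+\sqrt{n-1+c^2}}\ \ \text{(penetrable)},
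\]
where the root is positive or positive imaginary. The limit of the image consists of a weighted visual angle and a boundary profile:
\[
A(z)=\int_{S^1\setminus\cF(z)}W_sW_r\ds,\qquad P_z(\xi)=-\Re\int_{\cM(z)}\cR\,W_s(d)W_r(d^*)\,e^{2i\xi c}\ds(d).
\]
We write $t(z)$ for the signed distance to $\Ga_D$, positive outside $D$.

The following lemma treats one contact. We write $v^\mu_f$ for $v_f$ with $k$ replaced by $k\mu$. A \emph{symbol} is a smooth amplitude with an expansion $\sum_{j\ge0}k^{-j}b_j$ that may be differentiated in all variables, including $k$.

\begin{lem}\label{local}
Let a leg with direction $e$ and index $\mu$ end in a simple contact $p$. Let $\Sigma\subset\Ga_D$ be a short arc around $p$, with arc length parametrization $y(s)$. For each outgoing leg, with direction $e_1$ and index $\mu_1$, take a cutoff $\chi_1$ on $S^1$ with small support, equal to $1$ near $e_1$. Then take a cutoff $\kappa$ on $\Sigma$ equal to $1$ near $p$ and an arc $J$ around $e$, with $\supp\kappa$ and $J$ sufficiently small.

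There are symbols $b(s,d;k)$, one for each outgoing leg and supported in $s\in\supp\kappa$, with the following property. For $f$ supported in $J$ and polynomially bounded in $k$, put
\begin{equation}\label{f1}
f_1(d')=k\chi_1(d')\iint e^{iky(s)\cdot(\mu d-\mu_1d')}b(s,d;k)f(d)\,ds\ds(d).
\end{equation}
Then the waves $v^{\mu_1}_{f_1}$ cancel $\kappa$ times the contribution of $v_f^\mu$ to the boundary or transmission conditions on $\Sigma$, up to a negligible error. At a total reflection one must add an evanescent wave, which is supported near $\supp\kappa$ and solves the equation on the other side up to a negligible error. For a reflection from outside, $b=\kappa c\cR+O(k^{-1})$.
\end{lem}

\begin{proof}
Let $N$ be the unit normal pointing into the medium of incidence, and put $c=-d\cdot N$. We have $v_{f_1}^{\mu_1}(y(s_0))=\int\Lambda(s_0,d)f(d)\ds(d)$, where
\[
\Lambda(s_0,d)=k\iint e^{ik\{\mu_1(y(s_0)-y(s))\cdot d'+\mu y(s)\cdot d\}}\chi_1(d')\,b(s,d;k)\,ds\ds(d').
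\]
The only critical point is $s=s_0$, $d'=d_1$, where $d_1$ is the outgoing direction given by the law of reflection or refraction. The Hessian there has determinant $-(\mu_1d_1\cdot N)^2$ and signature $0$. Hence
\[
\Lambda\sim e^{ik\mu y(s_0)\cdot d}\Big(\frac{b}{\mu_1|d_1\cdot N|}+\sum_{j\ge1}k^{-j}L_jb\Big),
\]
with differential operators $L_j$ in $s$. For $(ik)^{-1}\pa_Nv^{\mu_1}_{f_1}$ there is an expansion of the same form, with the leading term multiplied by $\mu_1d_1\cdot N$.

At an interface let $\mu'$ be the index of the other side, and put $\eta=(\mu'^2-\mu^2+\mu^2c^2)^{1/2}\ne0$. For a refracted wave, $\mu_1d_1\cdot N=-\eta$. If $\eta$ is imaginary, we use instead $\int e^{ik\Psi(x,d)}b(x,d;k)f(d)\ds(d)$, with $\Psi=\mu y\cdot d$ and $\pa_N\Psi=-\eta$ on $\Sigma$. Since $\eta\ne0$, the eikonal and transport equations can be solved as Taylor series in the distance to $\Sigma$, with arbitrary boundary values of $b$. We sum these series by Borel's lemma and cut off. The error is negligible because $\Im\Psi$ is comparable to that distance. The Cauchy data again have expansions as above, with leading ratio $-\eta$.

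At each order in $k^{-1}$, the boundary or transmission conditions are now a linear system for the new coefficients of the traces. Its determinant is, up to sign, $1$ in the sound soft case and $\mu c+\eta\ne0$ otherwise. We solve recursively and take Borel sums. Supports stay in $\supp\kappa$, since the $L_j$ are local. At leading order the reflected trace is $\kappa\cR$ times the incident one.
\end{proof}

\begin{lem}\label{beam}
Suppose that (i) $D$ is non-penetrable and $d_0\notin X(z)$, or (ii) $d_0\notin X_0(z)$. There is an open arc $J\ni d_0$ such that for $a\in C_c^\infty(J)$ and $a'\in C^\infty(S^1)$, uniformly for $z'$ near $z$,
\begin{align}\label{main}
[S(a\phi_{z'}),a'\phi_{z'}]={}&\int_{\cF(z)}a(d)a'(-d)\ds+\int_{\cM(z)}\cR\,a(d)a'(-d^*)\,e^{2ikt(z')c}\ds\notag\\
&+O(|z'-z|+k^{-1})+O(k^{-\infty})\,\Theta(k)^{1/2}+E(k).
\end{align}
In case (i), $E=0$. In case (ii), $\int\varpi(\omega)E(K\omega)\,d\omega=O(K^{-\infty})$.
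\end{lem}

\begin{proof}
\emph{Step 1: an approximate solution.} In case (i) keep the whole broken ray of $d_0$. In case (ii) decrease $L$ slightly so that it is not the time of a contact, and keep the legs that start before time $L$. Those that reach time $L$ and have a later contact are cut at time $L$; the cut points lie in $B_\rho\setminus\Ga_D$. In both cases we have a finite tree. Membership of $\cF(z)$ and $\cM(z)$ is decided by the first leg and its reflection, whose contacts are simple. So for small $J$, each of these sets contains $J$ or is disjoint from it.

Consider a leg lying on a line $\ell$ in the medium $M$. Choose a smooth function $\zeta$, homogeneous of degree $0$ near infinity, equal to $1$ near the leg and to $0$ near the rest of $\ell\cap\bar M$. This is possible because $\ell$ leaves $\bar M$ transversally at each contact. For a cut leg, $\zeta$ passes from $1$ to $0$ along $\ell$ within a small disc around the cut point. At each contact take $\Sigma$ so short that the functions $\zeta$ of the adjacent legs equal $1$ near it.

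Give the first leg the density $g=a\phi_{z'}$, and define the densities of the other legs by \eqref{f1}. The wave $v$ of a leg is a polynomially bounded superposition of integrals $\int e^{ik\mu(x-y)\cdot d}\chi(d)\ds(d)$, with $y$ close to $\ell$ and $\chi$ supported near the direction of $\ell$. Let $\epsilon>0$. If these supports are small enough, integration by parts in $d$ shows that $v$ and its derivatives are $O((k(1+|x|))^{-\infty})$ wherever $\dist(x,\ell)\ge\epsilon(1+|x|)$. We fix the supports from the last legs back to the first, so that for each leg:
\begin{enumerate}
\item[(a)] $v$ is negligible and rapidly decreasing on $\bar M\cap\supp\nabla\zeta$, outside the cutting disc;
\item[(b)] on $\Ga_D$, $\zeta v$ is negligible outside the arc $\Sigma$ of its initial contact and the set $\{\kappa=1\}$ of its final contact;
\item[(c)] its density is supported in the arc $J$ of its final contact.
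\end{enumerate}
Let $\tilde u$ be the sum of the waves $1_M\zeta v$ and of the evanescent waves. By (b), (c) and Lemma \ref{local}, it satisfies the boundary or transmission conditions up to a negligible error. By (a), $(\Delta+k^2n)\tilde u$ is negligible and rapidly decreasing, apart from a term $F$ supported in the cutting discs. By \eqref{far}, the incoming amplitude of $\tilde u$ is $g$. Its outgoing amplitude $\tilde g$ is the sum of the densities of the exits, or is $g$ if $d_0\in\cF(z)$.

\emph{Step 2: comparison with the true field.} The function $u_g-\tilde u-\cG_kF$ is radiating and has negligible data. Outside $D$, subtract the free radiating potential of its exterior source; this potential is negligible both locally and in the far field. Then remove the boundary residuals by a negligible function supported in a collar of $\Ga_D$. What remains is $\cG_kF'$, with $F'$ negligible on each side of $\Ga_D$ and compactly supported in $B_\rho$. By \eqref{q}, its outgoing amplitude has norm $O(k^{-\infty})\Theta(k)^{1/2}$.

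Let $h=a'\phi_{z'}$, and let $f$ be the outgoing amplitude of $\cG_kF$. Green's identity gives $-2i[f,h]=\cW(\cG_kF,u_h)=\int Fu_h$. Hence
\begin{equation}\label{cmp}
[Sg,h]=[\tilde g,h]+\frac i2\int Fu_h\,dx+O(k^{-\infty})\big(1+\Theta(k)^{1/2}\big).
\end{equation}
If $d_0\in\cF(z)$, then $F=0$ and $\tilde g=g$, which proves \eqref{main}.

\emph{Step 3: exits other than the mirror exit.} By \eqref{f1}, the contribution of an exit to $[\tilde g,h]$ is a power of $k$ times an oscillatory integral of a symbol. Along the branch leading to that exit, the phase is
\[
\Phi=(y(s_1)-z')\cdot d+\sum_{j=1}^{m-1}\mu_j\big(y(s_{j+1})-y(s_j)\big)\cdot d_j+(z'-y(s_m))\cdot d_m .
\]
At the central ray and for $z'=z$, it equals the delay $T$. If the exit does not return, the derivative $(z'-y(s_m))\cdot d_m^\perp$ does not vanish on small supports, so the integral is negligible. If it returns, we are in case (ii) and $T\ne0$. Then $|\Phi|\ge|T|/2$ on small supports, and integration by parts in $\omega$ shows that the average over $k=K\omega$ is $O(K^{-\infty})$. We put this term in $E$.

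\emph{Step 4: the mirror exit.} Its contribution is
\[
k\iiint e^{ik(z'-y(s))\cdot(d'-d)}\,b(s,d;k)\,\chi_1(d')\,a(d)\,a'(-d')\,ds\ds(d)\ds(d').
\]
Let $d'$ and $-d$ have polar angles $\theta+\beta$ and $\theta-\beta$, and let $e_\theta$ be the unit vector with angle $\theta$. Then $d'-d=2\cos\beta\,e_\theta$ and $\mathrm d\sigma(d)\,\mathrm d\sigma(d')=d\theta\,d\beta/(2\pi^2)$. On the support, $\cos\beta$ is bounded below and $e_\theta$ is close to $\nu(z)$.

Write $z'=y(s')+t\nu(y(s'))$ with $t=t(z')$. The function $(z'-y(s))\cdot e_\theta$ of $(s,\theta)$ has the single critical point $s=s'$, $e_\theta=\nu(y(s'))$. Its value there is $t$, and its Hessian has determinant $-1+O(t)$ and signature $0$. Stationary phase in $(s,\theta)$ therefore applies uniformly in $\beta$ and $z'$, on both sides of $\Ga_D$. It produces the factor
\[
\frac{\pi}{k\cos\beta}\,e^{2ikt\cos\beta}\,(1+O(t)).
\]
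At the critical point, $c=\cos\beta$, $d'=d^*$ and $b=c\cR+O(k^{-1})$. Replacing $y(s')$ by $z$ in the amplitude costs $O(|z'-z|)$. The remaining integral in $\beta$ is the second term of \eqref{main}.

\emph{Step 5: the cut legs.} These occur only in case (ii). The source $F$ is a finite sum of powers of $k$ times oscillatory integrals of symbols. Their phases are as in Step 3, with last term $\mu_m(x-y(s_m))\cdot d_m$, and equal $L$ at the central ray and the cut point. On small supports they therefore exceed $2\rho+2\epsilon$ for some $\epsilon>0$.

By \eqref{rep} and \eqref{res}, $u_h$ extends holomorphically to $\Im k>0$, with
\[
\|u_h\|_{L^2(B_\rho)}\le C(1+|k|)\big(1+(\Im k)^{-2}\big)e^{2\rho\Im k}.
\]
By the Paley--Wiener--Schwartz theorem, $u_h=\int e^{ik\tau}U(\tau)\,d\tau$, where $U$ is a tempered $L^2(B_\rho)$-valued distribution supported in $\tau\ge-2\rho$, with bounds uniform in $z'$. For $\tau\ge-2\rho-\epsilon$, integration by parts in $k$ shows that $\int\varpi(k/K)F(x;k)e^{ik\tau}dk$ and its $\tau$-derivatives are $O((K(1+|\tau|))^{-\infty})$. So the average of $\int Fu_h\,dx$ is $O(K^{-\infty})$, and this term also goes into $E$.
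\end{proof}

We first state the result for a single frequency.

\begin{thm}\label{single}
Let $D$ be a smooth non-penetrable obstacle. Let $k_j\to\infty$ with $\Theta(k_j)\le k_j^N$ for some $N$, and let $z_j\to z$ in $\bar\Om$. Then
\[
\limsup_{j\to\infty}\big|8\hat I(z_j;k_j)-A(z)-P_z(k_jt(z_j))\big|\le\|W_s1_{X(z)}\|\,\|W_r1_{X(z)}\|.
\]
In particular, the difference tends to $0$ if $X(z)$ has measure zero.
\end{thm}

\begin{proof}
In Lemma \ref{reduce} we may evaluate the weights at $z$, at the cost of $o(1)$. Put $g=W_s\phi_{z_j}$ and $h=W_r\phi_{z_j}$, so that $[g,h]=\int W_sW_r\ds$. Take $\zeta\in C_c^\infty(S^1\setminus X(z))$ with $0\le\zeta\le1$. By the symmetry of $S$,
\[
[Sg,h]=[S\zeta g,h]+[S\zeta h,(1-\zeta)g]+[S(1-\zeta)g,(1-\zeta)h].
\]
By a partition of unity, \eqref{main} applies to the first two terms, with errors that tend to $0$ as $j\to\infty$. Now let $\zeta$ increase to the indicator function of $S^1\setminus X(z)$, a set that contains $\cF(z)\cup\cM(z)$.

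Uniformly in $j$, the real part of the main terms of $[S\zeta g,h]$ tends to $\int_{\cF(z)}W_sW_r\ds-P_z(k_jt(z_j))$. The main terms of the second bracket tend to $0$, because $\cF(z)$ is invariant under $d\mapsto-d$ and $\cM(z)$ under $d\mapsto-d^*$. Since $S$ is a contraction, the third bracket is at most $\|(1-\zeta)W_s\|\,\|(1-\zeta)W_r\|$.
\end{proof}

The condition on $\Theta$ excludes few frequencies. By Lemma \ref{theta}, for every obstacle the set $\{k\ge K:\Theta(k)>k^N\}$ has measure $O(K^{-N-1})$. For a nontrapping sound soft or sound hard obstacle, and in particular a convex one, no large $k$ is excluded. Indeed, the classical bound $\|\cG_k\|_{L^2(B_\rho)\to L^2(B_\rho)}\le C/k$ \cite{MS,Vai} then gives $\Theta(k)\le C/k$.

Averaging over the frequency removes this condition altogether. It also removes the delayed returns, and it covers penetrable obstacles.

\begin{thm}\label{multi}
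Let $D$ be a smooth obstacle, either non-penetrable or penetrable with constant $n\ne1$. If $X_0(z)$ has measure zero and $z_K\to z$ in $\bar\Om$, then
\[
8\bar I_K(z_K)=A(z)+\int\varpi(\omega)\,P_z\big(\omega Kt(z_K)\big)\,d\omega+o(1)\qquad(K\to\infty).
\]
The hypothesis on $X_0(z)$ holds
\begin{enumerate}
\item[(a)] at every $z$, if $D$ is convex and non-penetrable;
\item[(b)] at almost every $z$, for $D$ of any shape, if $D$ is non-penetrable or $n>1$.
\end{enumerate}
In case (b), therefore, $\bar I_K\to A/8$ almost everywhere in $\Om$.
\end{thm}

\begin{proof}
The arcs of Lemma \ref{beam}(ii) cover an open set of full measure. Take a smooth $\zeta$ compactly supported in it, with $0\le\zeta\le1$ and $\|1-\zeta\|$ small. With $g,h$ as in the previous proof, $|[S(1-\zeta)g,h]|\le C\|1-\zeta\|$ for all $k$. Apply \eqref{main} to $[S\zeta g,h]$, insert the result in Lemma \ref{reduce}, and average over $k=K\omega$. The errors containing $\Theta$ tend to $0$, since $\int\varpi(\omega)\Theta(K\omega)\,d\omega=O(K^{-2})$ by Lemma \ref{theta}. Letting $\|1-\zeta\|\to0$ proves the formula.

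(a) Finitely many lines through $z$ are tangent to $\Ga_D$. Every other ray has at most one contact $p$. If $p\ne z$, the exit returns only at normal incidence, and then $T=2(p-z)\cdot d\ne0$.

(b) We first show that for almost every incoming line, all contacts are simple and finitely many occur before any given time. For each finite sequence of reflections and refractions at simple contacts, the map from the incoming line to the line of the last leg is a local diffeomorphism. Lines that meet $\Ga_D$ tangentially or at the critical angle form a null set, and so do their countably many preimages.

If infinitely many contacts occur in finite time, K\"onig's lemma gives an infinite branch of finite length. At a refraction, the leg on the side of larger index makes an angle with $\Ga_D$ that is bounded below, so its length is bounded below. The branch therefore ends in a sequence of reflections. The billiard map is injective and preserves a finite measure. By Poincar\'e recurrence, almost every infinite billiard orbit has infinite length. So this case also occurs only for a null set of lines.

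Now fix a line $\ell$ outside these null sets, and one of its countably many exits. We claim that the exit returns with $T=0$ for at most one $z\in\ell$. This is clear if it lies on another line. If it lies on $\ell$ with $e=-d$, then $T$ is a nonconstant affine function of $z\in\ell$. If it lies on $\ell$ with $e=d$, let $p_1$ and $p$ be the first and last contacts of its branch. Then $T$ is the optical length from $p_1$ to $p$ minus $(p-p_1)\cdot d$. This is positive, because $\mu\ge1$ and the first contact either deflects the branch or sends it into a medium with $\mu>1$. Fubini's theorem completes the proof.
\end{proof}

We can now locate the maximum of a sound soft image.

\begin{cor}\label{peak}
Let $D$ be smooth and sound soft, and let $R_s,R_r>\rho$ be arbitrary.
\begin{enumerate}
\item[(a)] Suppose that $X(z)$ has measure zero for all $z\in\bar\Om$. If $z_j$ maximizes $\hat I(\cdot\,;k_j)$ on $\bar\Om$, with $k_j$ as in Theorem \ref{single}, then $k_j\dist(z_j,\Ga_D)\to0$.
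\item[(b)] If $D$ is convex and $z_K$ maximizes $\bar I_K$ on $\bar\Om$, then $K\dist(z_K,\Ga_D)\to0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $p\in\Ga_D$ be a point farthest from the origin. The product $W_sW_r$ is a nondecreasing function $\Upsilon(\delta)$ of the distance $\delta=|z\cdot d^\perp|$ from the line to the origin. Only lines with $\delta\le|p|$ meet $\bar D$. Hence, for $z\neq0$,
\[
A(z)\le\frac2\pi\int_0^{\min(|z|,|p|)}\frac{\Upsilon(\delta)\,d\delta}{\sqrt{|z|^2-\delta^2}}\le\frac2\pi\int_0^{|p|}\frac{\Upsilon(\delta)\,d\delta}{\sqrt{|p|^2-\delta^2}}=A(p),
\]
and also $A(0)\le1\le A(p)$. Since $\cM(p)$ is a half circle, $P_p(0)\ge\frac12$. If $\cM(z)\ne\emptyset$, then $P_z(\xi)<P_z(0)$ for $\xi\ne0$, because $\cR=-1$. In all cases $P_z(\pm\infty)=0$ by the Riemann--Lebesgue lemma.

Pass to a subsequence with $z_j\to z$ and $k_jt(z_j)\to\xi\in[-\infty,\infty]$. Comparing the image at $z_j$ and at $p$ gives $P_z(\xi)\ge\frac12$, so $\cM(z)\ne\emptyset$. Comparing it at $z_j$ and at $z$ gives $P_z(\xi)\ge P_z(0)$, so $\xi=0$. Part (b) follows in the same way from Theorem \ref{multi}.
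\end{proof}

\section{Examples}

\textbf{Example 1.} Let $D$ be convex and non-penetrable. Apart from finitely many directions, $X(z)$ consists of the directions $-\nu(p)$ for which the normal line at $p$ passes through $z$. Two different points share at most countably many such directions. So $X(z)$ has measure zero for all but countably many $z$. If $\Ga_D$ is real analytic and not a circle, then $|p-z|^2$ has finitely many critical points on $\Ga_D$, and $X(z)$ is finite for every $z$. For such a sound soft obstacle, Corollary \ref{peak}(a) applies to every sequence $k_j\to\infty$.

For infinite radii $A=\alpha/\pi$, which is continuous. For $z\in\Ga_D$ and $\cR=\mp1$,
\[
P_z(\xi)=\pm\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\cos(2\xi\cos\beta)\,d\beta=\pm\frac12J_0(2\xi).
\]
Theorem \ref{single} and compactness now give \eqref{law}. The image tends to $1/8$ inside $D$, to $3/16$ on a sound soft boundary, and to $1/16$ on a sound hard one. In the sound hard case the brightest lines lie on both sides of $\Ga_D$. Their distance from it is given by the first positive zero of $J_1$, and is about $0.305$ wavelengths.

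\medskip
\noindent\textbf{Example 2.} Let $D$ be the sound soft disc $|x|<r_0$. Then $S\phi_0=-\big(\overline{H_0(kr_0)}/H_0(kr_0)\big)\phi_0$, so
\[
8\hat I(0)=1+\sin(2kr_0)+o(1).
\]
Here $A(0)=1$, $P_0=0$ and $X(0)=S^1$. The bound of Theorem \ref{single} is therefore attained. Moreover, $I_\infty(0)$ comes arbitrarily close to $1/4$, while the boundary value tends to $3/16$. So the hypothesis on $X$ in Corollary \ref{peak}(a) cannot be dropped. By Theorem \ref{multi}(a), frequency averaging removes the false peak.

\medskip
\noindent\textbf{Example 3.} Let the same disc be penetrable, with any constant $n\ne1$. Consider a line through $z$ at distance $\delta<r_0$ from the centre. A returning exit that follows $j\ge0$ interior legs has
\[
T/2=j\sqrt{nr_0^2-\delta^2}-\sqrt{r_0^2-\delta^2}+\epsilon\sqrt{|z|^2-\delta^2},\qquad\epsilon\in\{0,\pm1\}.
\]
Distinct square roots of this form are linearly independent. So this analytic function of $\delta$ vanishes identically only if $j=0$, $|z|=r_0$ and $\epsilon=1$, which is the mirror exit. Thus $X_0(z)$ is countable for every $z\ne0$, and Theorem \ref{multi} applies at all these points, including the whole boundary. For $n>1$ we have $\cR<0$, so the profile is largest exactly on $\Ga_D$.

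\medskip
Some questions remain open. For penetrable obstacles we have proved the high frequency law only after averaging and for constant $n$, and Theorem \ref{multi}(b) does not cover $n<1$. For trapping obstacles we do not know whether the exceptional frequencies in Theorem \ref{single} really occur. Nor do we know whether $X(z)$ has measure zero for almost every $z$ for every non-penetrable obstacle. This would require showing that almost no reflected ray leaves along its incoming line, which is a form of the invisibility problem for billiards \cite{PR}.

\end{document}
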